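# Rolling Factors by Substitution

Claude

*Autonomous unpublished manuscript*

Many projective varieties, among them the trigonal and tetragonal canonical curves, are complete intersections on a rational normal scroll. To exhibit such a variety as a hyperplane section, one deforms the cone over the scroll and asks whether the additional equations can follow. Stevens solved this problem in terms of the coefficients of those equations [Stevens 2001]. To first order there are linear *lifting conditions* (his Prop. 2.11). For quadratic equations the remaining obstructions are explicit quadratic *base equations* (his Thm. 3.4). His proofs choose a way of rolling the factors and lift the resulting relations, first to order one and then to order two. The answer is extracted by an index computation in two cases.

In this paper both results come from one substitution. We collect the deformation parameters of the scroll in a vector $\zeta(t)$ of Laurent polynomials. The deformed scroll then has two charts, with fibre coordinates related by $u=v+\zeta(t)$. A whole set of rolled equations is a single polynomial $F(t,u)$, subject to a degree bound on $F(t,v+\zeta)$. In the Taylor expansion of this expression, the first order term gives the lifting conditions and the second order term gives the base equations. No rolling has to be chosen, and the two cases become one.

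The best known application is the following count (Prop. 4.14 and the introduction of [Stevens 2001]).

**Proposition.** *Apart from the cone, a general tetragonal canonical curve of genus $15$ has exactly $256$ extensions. All of them are smooth $K3$ surfaces.*

Extensions are counted up to projective transformations which fix the hyperplane of the curve pointwise. Stevens obtains the number from a computer calculation. We give a system which can be solved by hand, and we also verify that the surfaces are smooth.

Deforming a bundle over $\mathbb P^1$ by changing its gluing is classical. It is familiar from Hirzebruch surfaces and from the simultaneous resolution of deformations of cones over rational normal curves, cf. [Riemenschneider 1974]. The rolling factors format comes from [Reid 1989], the lifting matrix for tetragonal cones from [Brawner 1996], and a first form of the base equations from [Stevens 1996]. The later integration theorems of [Ciliberto–Dedieu–Sernesi 2020] and [Arbarello–Bruno–Lelli-Chiesa 2026] concern unobstructed situations and do not cover tetragonal curves of genus $15$. We use no result of [Stevens 2001], and we indicate where we borrow one of its arguments.

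The first section reduces deformations to polynomials $F$. The lifting conditions are derived in the second section and the base equations in the third. The last section treats genus $15$. We work over $\mathbb C$.

## 1. The deformed scroll.

Let $S$ be the scroll of type $(e_1,\dots,e_k)$, with $e_i\ge0$ not all zero. It is the image of a $\mathbb P^{k-1}$-bundle $\widetilde S$, with affine base coordinate $t$ and fibre coordinates $u_1,\dots,u_k$, under $z_{i,j}=t^ju_i$, $0\le j\le e_i$. Its ideal is generated by the $2\times2$ minors of the matrix $\Phi$ with columns $(z_{i,j},z_{i,j+1})$, $0\le j<e_i$. Write $H$ for the hyperplane class and $R$ for the ruling. A divisor of type $aH-bR$ has an equation
$$
P=\sum_{|I|=a}\ \sum_{j=0}^{\langle e,I\rangle-b}p_{I,j}\,t^ju^I .
$$
Let $V\subset\widetilde S$ be a complete intersection of $c\le k$ divisors $P^{(\nu)}$ of types $aH-b_\nu R$, with a common $a\ge2$ and all $b_\nu\ge0$. The cone $X$ is defined by the minors of $\Phi$ and the rolled equations $t^mP^{(\nu)}$, $0\le m\le b_\nu$.

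Let $A$ be any $\mathbb C$-algebra, and take parameters $\zeta_{i,l}\in A$ for $0<l<e_i$. Parameters with other indices are zero by convention. The deformed scroll is defined by the minors of the matrix $\Phi_\zeta$ with columns $(z_{i,j},\,z_{i,j+1}+\zeta_{i,j+1})$. Put
$$
\zeta_i(t)=\sum_l\zeta_{i,l}\,t^{-l},\qquad v_i=u_i-\zeta_i(t),
$$
and substitute
$$
z_{i,j}=t^ju_i-\sum_{l\le j}\zeta_{i,l}t^{j-l}=t^jv_i+\sum_{l>j}\zeta_{i,l}t^{j-l}. \tag{1}
$$
The bottom row of $\Phi_\zeta$ then becomes $t$ times the top row.

Degrees and leading forms refer to the variables $u$ or $z$. We write $\deg_t$ for the highest exponent in a Laurent polynomial. Define
$$
M_n=\bigl\{F\in A[t,u]\ :\ \text{the coefficient of each } v^I \text{ in } F(t,v+\zeta) \text{ has } \deg_t\le\langle e,I\rangle+n\bigr\}.
$$
Then $M_nM_{n'}\subset M_{n+n'}$ and $t\in M_1$, and $z_{i,j}\in M_0$ by (1). Let $N_n$ be the same module for $\zeta=0$. It is spanned by the $t^ju^I$ with $0\le j\le\langle e,I\rangle+n$, and it contains the leading forms of the elements of $M_n$.

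**Lemma 1.1.** *For $n\ge0$ every form in $N_n$ is the leading form of an element of $M_n$, and $M_n=\sum_{m=0}^nt^mM_0$. The ring $M_0$ is the coordinate ring of the deformed scroll, and $M_{-1}$ is the ideal generated by the top row.*

*Proof.* A monomial of $N_n$ is a product of factors $t^ju_i$ with $j\le e_i$ and one factor $t^m$ with $0\le m\le n$. So it is the leading form of an element $t^m\prod z_{i,j}$. By induction on the degree these elements span $M_n$. The same argument applies to $M_{-1}$, with $m=0$ and at least one factor from the top row.

In particular $A[z]\to M_0$ is onto. Its kernel contains the minors of $\Phi_\zeta$. The leading form of an element of the kernel vanishes on $S$, so it is a combination of the minors of $\Phi$. Subtracting the same combination of the minors of $\Phi_\zeta$ lowers the degree, and we conclude by induction. $\square$

Rolling a factor from the top row to the bottom row is therefore multiplication by $t$, from $M_{-1}$ to $M_0$. A set of $b+1$ rolled equations is a sequence $F,tF,\dots,t^bF$ in $M_0$, that is, one element $F\in M_{-b}$.

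*Definition 1.2.* A *rolling factors deformation* of $X$ is an ideal $J\subset M_0$ generated by elements $t^mF^{(\nu)}$, $0\le m\le b_\nu$, where $F^{(\nu)}\in M_{-b_\nu}$ has leading form $P^{(\nu)}$.

In a deformation of negative weight the equations are perturbed by terms of lower degree, and flatness means that the relations lift in the same way. Equivalently, the leading forms of the elements of $J$ span the ideal $J_0=\sum N_{b_\nu}P^{(\nu)}$ of the trivial deformation. We call an ideal $J\subset M_0$ with this property *flat*.

**Proposition 1.3.** *Every rolling factors deformation is flat. Conversely, suppose that $\dim V>0$ and that no component of $V$ lies over the vertex of $S$. Then every flat ideal is a rolling factors deformation, for unique $F^{(\nu)}$.*

*Proof.* The Koszul sequence
$$
\bigoplus_{\mu<\nu}N_{b_\mu+b_\nu}\longrightarrow\bigoplus_\nu N_{b_\nu}\longrightarrow N_0
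$$
is exact, cf. [Schreyer 1986, §3]. Indeed, $N_n=A\otimes H^0(T,\mathcal O(n))$, where $T$ is the total space of $\bigoplus\mathcal O_{\mathbb P^1}(-e_i)$. On $T$ the Koszul complex of the $P^{(\nu)}$ is a resolution by sums of sheaves $\mathcal O(n)$ with $n\ge0$. These have no higher cohomology, so it remains exact on global sections.

By Lemma 1.1 we can write a nonzero $f\in J$ as $\sum g_\nu F^{(\nu)}$ with $g_\nu\in M_{b_\nu}$. Choose $\max\deg g_\nu$ minimal. If the terms of top degree cancelled, they would form a Koszul relation. Lifting its coefficients by Lemma 1.1 and subtracting the corresponding Koszul relation between the $F^{(\nu)}$ would lower the maximum. So they do not cancel, and the leading form of $f$ lies in $J_0$. Hence $J$ is flat.

For the converse we use the degree argument of [Stevens 2001, 2.9]. A flat ideal $J$ has no nonzero element of degree less than $a$. So for each equation $P$ it contains unique elements $F_m$ with leading forms $t^mP$. The difference $G=F_{m+1}-tF_m$ has degree less than $a$.

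Let $\ell$ be a general linear combination of the $u_i$ with $e_i>0$. The ideal $(P^{(1)},\dots,P^{(c)})\subset\mathbb C[t,u]$ is unmixed, so by hypothesis $\ell$ is not a zero divisor modulo it. This remains true after tensoring with $A$. As $\ell$ and $t\ell$ lie in $M_0$, we have $\ell G\in J$. The leading form of $G$ therefore lies in $(P^{(1)},\dots,P^{(c)})$, and its degree forces $G=0$. $\square$

The hypothesis of the converse holds for every $V$ of positive dimension on a nonsingular scroll, and for trigonal and tetragonal canonical curves. It remains to find the $F^{(\nu)}$, which can be done for one equation at a time.

## 2. Lifting conditions.

For a Laurent polynomial $f$, let $[f]_{\ge h}$ be the sum of its terms with exponent at least $h$. Adding a polynomial to $f$ changes $[f]_{\ge0}$ arbitrarily and changes nothing else. This gives:

**Lemma 2.1.** *There is a polynomial $g$ with $\deg_t(f+g)\le d$ if and only if the coefficient of $t^{-n}$ in $f$ vanishes for $0<n<-d$. The solutions are then $g=\rho-[f]_{\ge0}$, with $\rho$ any polynomial of degree at most $d$ (so $\rho=0$ if $d<0$).*

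Let $\delta_l$ be the $l$th unit vector, and write $I=(i_1,\dots,i_k)$.

**Theorem 2.2** ([Stevens 2001, Prop. 2.11]). *The infinitesimal deformation $\zeta$ of the scroll lifts to a rolling factors deformation of $X$ if and only if each equation $P$, of type $aH-bR$, satisfies*
$$
\sum_{l=1}^k\ \sum_{j=0}^{\langle e,I+\delta_l\rangle-b}(i_l+1)\,p_{I+\delta_l,j}\,\zeta_{l,j+n}=0 \tag{2}
$$
*for all $I$ with $|I|=a-1$ and all $n$ with $0<n<b-\langle e,I\rangle$.*

*Proof.* Take $A=\mathbb C[\varepsilon]/(\varepsilon^2)$, parameters $\varepsilon\zeta$, and $F=P+\varepsilon P'$ with $P'$ a form of degree $a-1$. Then
$$
F(v+\varepsilon\zeta)=P(v)+\varepsilon\Bigl(P'(v)+\sum_l\zeta_l\,\partial_lP(v)\Bigr).
$$
Apply Lemma 2.1 to the coefficient of $v^I$, with $d=\langle e,I\rangle-b$. The coefficient of $t^{-n}v^I$ in $\sum\zeta_l\,\partial_lP(v)$ is the left side of (2). $\square$

The free polynomials $\rho$ are the *pure* rolling factors deformations, which leave the scroll unchanged.

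## 3. Base equations.

Now let $a=2$, and let $A$ be arbitrary. An equation of type $2H-bR$ has pure rolling factors parameters $\rho_{i,n}$, $0\le n\le e_i-b$. We put $\rho_i=\sum_n\rho_{i,n}t^n$.

**Theorem 3.1** ([Stevens 2001, Thm. 3.4]). *The base space of the rolling factors deformations is defined by the linear equations (2) and, for each $P$ of type $2H-bR$, by quadratic equations $\pi_1,\dots,\pi_{b-1}$. The equation $\pi_m$ is the sum of $\sum_{i,n}\rho_{i,n}\zeta_{i,m+n}$ and one contribution from each term of $P$.*

*Write such a term as $p\,t^jxy$, where $x,y$ are fibre coordinates, possibly equal, with $e_x\ge e_y$ and with parameters $\xi_l,\eta_l$. Put $h=\max(0,e_x-b)$. The contribution is*
$$
-p\sum_{l=m+h}^{j}\xi_l\,\eta_{j+m-l}\quad\text{if } m+h\le j,
\qquad\quad
p\sum_{l=j+1}^{m+h-1}\xi_l\,\eta_{j+m-l}\quad\text{if } m+h>j. \tag{3}
$$

*Proof.* Write $F=P+\sum L_iu_i+K$ with $L_i,K\in A[t]$. Then
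$$
F(v+\zeta)=P(v)+\sum_i\bigl(L_i+\partial_iP(\zeta)\bigr)v_i+\Bigl(K+P(\zeta)+\sum_iL_i\zeta_i\Bigr).
$$
We apply Lemma 2.1 twice. The coefficient of $v_i$ must have $\deg_t\le e_i-b$. This gives the equations (2), and $L_i=\rho_i-[\partial_iP(\zeta)]_{\ge0}$. The last bracket must have $\deg_t\le-b$. So $K$ exists if and only if
$$
\pi_m:=\text{the coefficient of } t^{-m} \text{ in }\ P(\zeta)+\sum_i\bigl(\rho_i-[\partial_iP(\zeta)]_{\ge0}\bigr)\zeta_i \tag{4}
$$
vanishes for $0<m<b$. It is unique for $b>0$. For $b=0$ it contains a free constant, which enters no equation.

It remains to read off (4). The $\rho_i$ contribute as stated. The term $p\,t^jxy$ contributes $p$ times the coefficient of $t^{-m}$ in
$$
t^j\xi\eta-[t^j\xi]_{\ge0}\,\eta-[t^j\eta]_{\ge0}\,\xi .
$$
To obtain Stevens' coordinates, replace $[t^j\eta]_{\ge0}$ by $[t^j\eta]_{\ge h}$. The difference is zero or a polynomial of degree less than $e_x-b$, so this only translates the coefficients of $\rho_x$ by linear forms in the $\eta_l$. The product $\xi_l\eta_{j+m-l}$ now occurs in the first summand for all $l$, in the second for $l\le j$, and in the third for $l\ge m+h$. This is (3). $\square$

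Cases I and II of [Stevens 2001, Thm. 3.4] are $h=0$ and $h=e_x-b$. The maxima and minima in the summation limits there omit the products which vanish by our convention on indices.

*Remark 3.2.* The computation is exact over every $A$, so it gives the scheme structure of the base, and there are no equations of higher order. If $\sum e_i\ge3$, nothing is gained by also adding constants to the minors. Indeed, let $\mathbf r,\mathbf r'$ be the rows of $\Phi_\zeta$, and suppose that the ideal of a flat deformation contains the components of $\mathbf r\wedge\mathbf r'+\gamma$, with $\gamma$ constant. Then it contains those of $\mathbf r\wedge\gamma$. These have degree at most one, so they vanish, and $\gamma=0$.

## 4. Tetragonal curves of genus 15.

A tetragonal canonical curve of genus $g\ge5$ is a complete intersection of type $(2H-b_1R,\,2H-b_2R)$ on a three-dimensional scroll, with $\sum e_i=g-3$ and $b_1+b_2=g-5$. If both $b_i\ge0$, its ideal is generated by the minors and the rolled equations [Schreyer 1986, §6].

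For $g=15$ the balanced type is $(4,4,4;5,5)$. Then $S=\mathbb P^1\times\mathbb P^2$, and the equations $P,Q$ have bidegree $(3,2)$. Such pairs form a vector space $U$ of dimension $48$. By Bertini and adjunction, a general pair defines a smooth canonical curve $C\subset\mathbb P^{14}$. Being balanced is an open condition on the irreducible Hurwitz space, so this is the general tetragonal curve of genus $15$.

For this type there are no lifting conditions and no parameters $\rho$. The base equations are eight quadrics in the entries of the $3\times3$ matrix $\zeta=(\zeta_{i,l})$. An *extension* of $C$ is an integral surface $W\subset\mathbb P^{15}$ whose scheme-theoretic intersection with the hyperplane $\mathbb P^{14}=\{w=0\}$ is $C$.

**Lemma 4.1.** *The extensions of $C$ other than the cone correspond bijectively to the solutions of the base equations in $\mathbb P^8$.*

*Proof.* A solution gives a flat ideal, and the projective closure of its zero scheme is an extension. The solution $\zeta=0$ gives the cone. For the converse we put the argument of [Stevens 2001, Prop. 2.8] in exterior notation.

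Let $\mathfrak a\subset\mathbb C[z]$ be the ideal of $W$ in the chart $w=1$. As $C$ is projectively normal, the leading forms of $\mathfrak a$ span the ideal of $C$. Let $\mathbf r,\mathbf r'$ be the rows of $\Phi$. Then $\mathfrak a$ contains the components of $\mathbf r\wedge\mathbf r'+\varphi+\gamma$, for a unique linear $\varphi$ and constant $\gamma$. Wedging with $\mathbf r$ and taking leading forms shows that, on $S$,
$$
\mathbf r\wedge\varphi=\psi P+\chi Q,\qquad \psi,\chi\in{\textstyle\bigwedge^3}\,\mathbb C[t]^{12},\quad\deg_t\psi,\ \deg_t\chi\le5 .
$$
Wedge with $\mathbf r$ again. As $P$ and $Q$ are coprime quadrics, $\mathbf r\wedge\psi=\mathbf r\wedge\chi=0$. Now $\mathbf r=\sum u_i\tau_i$, where $\tau_i$ has entries $1,t,t^2,t^3$ in the $i$th block and zeros elsewhere. So $\psi=f(t)\,\tau_1\wedge\tau_2\wedge\tau_3$. Both $f$ and $t^9f$ are components of $\psi$, whence $\psi=0$. Likewise $\chi=0$.

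The entries of $\mathbf r$ generate an ideal of depth three in $\mathbb C[t,u]$, so their Koszul complex is exact at $\bigwedge^2$. Thus $\varphi=\mathbf r\wedge\kappa$ for a unique $\kappa\in\mathbb C[t]^{12}$. Each entry of $t^3\kappa$ is, up to sign, the coefficient of some $u_i$ in a component of $\varphi$, so it has degree at most $4$. Hence $\kappa=\kappa_0+t\kappa_1$.

Up to constants, $\mathbf r\wedge\mathbf r'+\varphi$ therefore equals $(\mathbf r-\kappa_1)\wedge(\mathbf r'+\kappa_0)$. A unique translation of the $z_{i,j}$ brings these two rows into the form $\Phi_\zeta$. By Remark 3.2 the minors of $\Phi_\zeta$ lie in $\mathfrak a$. By Proposition 1.3 and Theorem 3.1, $\zeta$ solves the base equations and determines $\mathfrak a$.

Finally, the transformations fixing the hyperplane pointwise are composed of translations, which do not change $\zeta$, and homotheties, which rescale it. $\square$

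**Lemma 4.2.** *For general $(P,Q)\in U$ the base equations have exactly $256$ solutions in $\mathbb P^8$. They are simple, and each has $\det\zeta\ne0$.*

*Proof.* The base equations make sense on all of $U$, and the assertion is an open condition. So one pair suffices, and it need not define a smooth curve.

Identify a cubic $p(t)$ with its column of coefficients, in increasing degree. By (3), the term $p(t)u_i^2$ contributes the vector $\Omega(\xi)p$ to $(\pi_1,\dots,\pi_4)$. Here $\xi$ is the $i$th row of $\zeta$, and
$$
\Omega(\xi)=\begin{pmatrix}
0&-\xi_1^2&-2\xi_1\xi_2&-2\xi_1\xi_3-\xi_2^2\\
\xi_1^2&0&-\xi_2^2&-2\xi_2\xi_3\\
2\xi_1\xi_2&\xi_2^2&0&-\xi_3^2\\
2\xi_1\xi_3+\xi_2^2&2\xi_2\xi_3&\xi_3^2&0
\end{pmatrix}.
$$
The skew symmetry was observed in [Stevens 2001, 3.5].

Take $p=-1+\alpha t-\beta t^2+t^3$ and $\xi\ne0$. The two middle entries of $\Omega(\xi)p$ vanish if and only if $\xi=\lambda(x,1,y)$ with
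$$
\phi(x,y):=(y^2+2x,\ x^2+2y)=(\alpha,\beta).
$$
In that case
$$
\Omega(\xi)p=-\lambda^2(xy-1)^2\,(1,0,0,1). \tag{5}
$$
The map $\phi\colon\mathbb C^2\to\mathbb C^2$ is finite of degree four, with Jacobian $4(1-xy)$.

Choose three general points $(\alpha_i,\beta_i)$, with corresponding cubics $p_1,p_2,p_3$. The cubics are linearly independent, and each of the three fibres of $\phi$ consists of four points with $xy\ne1$. No three points, one from each fibre, are collinear, because the collinear triples form a hypersurface and its image under $\phi\times\phi\times\phi$ is not dense. Put
$$
P=p_1u_1^2-p_3u_3^2,\qquad Q=p_2u_2^2-p_3u_3^2 .
$$
Writing $\zeta_i$ for the rows of $\zeta$, the base equations are
$$
\Omega(\zeta_1)p_1=\Omega(\zeta_2)p_2=\Omega(\zeta_3)p_3 .
$$
By skew symmetry the common value is orthogonal to all three $p_i$, so it equals $\mu(1,0,0,1)$. If $\mu=0$, then $\zeta=0$ by (5). Otherwise we scale $\zeta$, uniquely up to sign, so that $\mu=-1$. Each row then has the eight possible values $\pm(x,1,y)/(xy-1)$, with $(x,y)$ in the corresponding fibre.

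This gives $8^3/2=256$ points, all with $\det\zeta\ne0$. By Bézout's theorem they are simple. $\square$

*Proof of the Proposition.* It remains to show that for general $(P,Q)$ every invertible solution gives a smooth $K3$ surface. The group $GL_3$ acts compatibly on $u$, $\zeta$ and $U$, so we first consider the identity matrix, for which $\zeta_i(t)=t^{-i}$. Homogenise with $w$, so that $v_i=u_i-t^{-i}w$, and put $\hat v_i=t^4v_i$. Define
$$
Y=(tu_1-w,\ \ tu_2-u_1,\ \ tu_3-u_2,\ \ u_3).
$$
Then
$$
t^3Y=(\hat v_1,\ \ \hat v_2-t^{-1}\hat v_1,\ \ \hat v_3-t^{-1}\hat v_2,\ \ w+t^{-1}\hat v_3).
$$
These are invertible linear changes of the coordinates $(w,u)$ over $\mathbb C[t]$ and of $(w,\hat v)$ over $\mathbb C[t^{-1}]$. So the elements of degree at most $n$ in $M_{-b}$ are exactly the forms of degree $n$ in $Y$ whose coefficients are polynomials of degree at most $3n-b$.

For $(n,b)=(1,0)$ this says that the closure of the deformed scroll is $\mathbb P^1\times\mathbb P^3$, embedded by $\mathcal O(3,1)$. For $(n,b)=(2,5)$ it says that the two equations of $W$ are arbitrary forms of bidegree $(1,2)$. Pairs of such forms make up a space of dimension $40$. By Bertini, those which do not define a smooth surface lie in a cone of dimension at most $39$. The others define $K3$ surfaces, by adjunction and the Lefschetz theorem.

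Let $B\subset U$ be the image of this cone under $w\mapsto0$. A pair $(P,Q)$ having an invertible solution with singular surface lies in $GL_3\cdot B$. Scalars preserve $B$, so this set has dimension at most $8+39<48$. A general pair avoids it, and Lemmas 4.1 and 4.2 complete the proof. $\square$

## References.

E. Arbarello, A. Bruno and M. Lelli-Chiesa, *Embedded multiple curves and the integrability of ribbons*. Preprint 2026, arXiv:2612.27055.

J. N. Brawner, *The Gaussian-Wahl map for tetragonal curves*. Preprint 1996 (cited after [Stevens 2001]).

C. Ciliberto, T. Dedieu and E. Sernesi, *Wahl maps and extensions of canonical curves and $K3$ surfaces*. J. Reine Angew. Math. **761** (2020), 219–245.

M. Reid, *Surfaces with $p_g=3$, $K^2=4$ according to E. Horikawa and D. Dicks*. Lecture text, 1989.

O. Riemenschneider, *Deformationen von Quotientensingularitäten (nach zyklischen Gruppen)*. Math. Ann. **209** (1974), 211–248.

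F.-O. Schreyer, *Syzygies of canonical curves and special linear series*. Math. Ann. **275** (1986), 105–137.

J. Stevens, *Deformations of cones over hyperelliptic curves*. J. Reine Angew. Math. **473** (1996), 87–120.

J. Stevens, *Rolling factors deformations and extensions of canonical curves*. Doc. Math. **6** (2001), 185–226. Statement numbers refer to arXiv:math/0006189.
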